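\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[all]{xy}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\U}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\Osc}{\widehat{\mathcal O}_{\rm osc}}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{{\bf q}}
\newcommand{\ff}{{\bf f}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\Jl}{J_{\rm l}}
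\newcommand{\Jr}{J_{\rm r}}

\begin{document}
\title{Super duality for quantum affine orthosymplectic superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon, Lee and Okado related $q$-oscillator and finite-dimensional representations of quantum affine algebras of types $C$ and $D$ by truncation functors, and asked whether these functors become equivalences in infinite rank. We prove that in infinite rank truncation is an equivalence of monoidal categories on all modules with polynomial weights, which form an affine analogue of a parabolic BGG category. The level is arbitrary, and no semisimplicity or finiteness is assumed. The theorem holds for every parity sequence, for ends of types $B$, $C$, $D$ in any combination, and for arbitrary head diagrams. The equivalence of oscillator categories is a special case.
\end{abstract}

\maketitle

\section{Introduction}

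\subsection{}
Super duality, due to Cheng, Lam and Wang \cite{CL,CLW}, is an equivalence between parabolic BGG categories of Lie (super)algebras of infinite rank. The Dynkin diagrams consist of a fixed head and a tail of type $A$, and the equivalence changes the parities along the tail. It is realized by truncation from a superalgebra whose tail contains both parities. Kac--Moody heads were treated in \cite{CKW}.

For quantum affine algebras of type $A$, Kwon and Lee \cite{KL} obtained such an equivalence for finite-dimensional modules with polynomial weights, using Schur--Weyl duality with affine Hecke algebras. In the other classical types the generators at the two ends of the diagram change the polynomial degree, so their argument does not carry over directly.

\subsection{}
In \cite{KLO}, Kwon, Lee and Okado introduced the category $\cC(\e)$ of modules with polynomial weights over a quantum affine superalgebra of type $D$, where $\e$ is a parity sequence. They defined exact monoidal truncation functors from it to modules of types $C^{(1)}$ and $D^{(1)}$. They then studied a subcategory $\Osc$ of modules which have positive integral level and are semisimple over the subalgebra of finite type. Their main theorem constructs, by fusion, a family of irreducible objects of $\Osc$ whose truncations are irreducible or zero. These truncations are $q$-oscillator modules on one side and finite-dimensional modules on the other.

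They asked whether truncation gives equivalences between suitable limits of the categories $\Osc$, and proposed analogous correspondences for the other classical affine diagrams \cite[Section 8]{KLO}. The sequel \cite{KLO2} extends the fusion construction to types $BB$ and $DB$, and notes that a full quantum affine super duality remains to be developed.

\subsection{}
The aim of this paper is to establish such a duality on the whole categories $\cC(\e)$. We fix the two ends of a Dynkin diagram and let the chain of type $A$ between them vary. The chain is given by an \emph{alphabet} $\I$, that is, a linearly ordered set of even and odd letters. We write $\cC(\I)$ for the category of all modules whose weights along the chain are polynomial. For infinite $\I$ this is an inverse limit under truncation. Our main result (Theorem \ref{thm:main}) is the following.

\smallskip
\emph{For any infinite alphabets $\I'\subset\I$, the truncation $\cC(\I)\to\cC(\I')$ is an equivalence of monoidal categories.}
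\smallskip

In particular, if the sets $\un\I$ and $\ov\I$ of even and odd letters are both infinite, then we obtain
\begin{equation}\label{eq:triangle}
\xymatrixcolsep{3pc}\xymatrixrowsep{0.6pc}\xymatrix{
 & \cC(\I)\ar[dl]_{\sim}\ar[dr]^{\sim} & \\
 \cC(\un\I) & & \cC(\ov\I).}
\end{equation}
The modules here need not be semisimple over the subalgebra of finite type, their weight spaces may be infinite-dimensional, and the level is replaced by arbitrary commuting invertible operators. The ends are also arbitrary. Thus \eqref{eq:triangle} covers all six pairs of affine diagrams listed in \cite[Section 8.3]{KLO}, as well as diagrams with a head on whose weights no condition is imposed.

Restricting \eqref{eq:triangle} to $\Osc$ answers the question of \cite[Section 8.1]{KLO} (Theorem \ref{thm:osc}). We also obtain equivalences in finite rank, for modules whose constituents of type $A$ lie in an explicit stable range.

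\subsection{}
The proof uses neither $R$ matrices with spectral parameter nor highest weight theory for the affine algebra. We replace each Chevalley generator at an end by a morphism between polynomial representations of type $A$, such as $X\ot M\to M$ or $M\to X\ot M$. We then rewrite the defining relations so that they no longer mention the alphabet. All but one kind become equalities of morphisms. The exception is the commutation of raising (or lowering) generators at opposite ends, which we handle by cutting the alphabet in two.

The idea of encoding a lowering operator as a map $M\to X\ot M$ is the currying of Sam and Snowden \cite{SS}, who used it to relate Brauer categories to parabolic category $\mathcal O$. Adjoining a node by means of a braided algebra over a Levi subalgebra is Majid's double-bosonisation \cite{Maj}. Lemma \ref{lem:radical} is an explicit form of a known structure theorem for Nichols algebras (see \cite[Chapter 13]{HS}).

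Section \ref{sec:def} introduces the algebras, and Section \ref{sec:tensor} translates their Serre relations into statements on morphisms. Truncation is defined in Section \ref{sec:trunc}, and the main theorem is proved in Section \ref{sec:duality}. Section \ref{sec:osc} treats oscillator representations. Section \ref{sec:remarks} discusses consequences and what is left open.

\section{Generalized quantum groups}\label{sec:def}

\subsection{Notation}
Let $\Bbbk$ be a field containing $\mathbb C(q^{1/2})$, with $q$ transcendental, and put $\tilde q=-q^{-1}$. For a finite alphabet $F=\{1<\dots<n\}$ with $n_0$ even and $n_1$ odd letters, we write
\begin{itemize}
\item $q_a=q$ if $a$ is even, and $q_a=\tilde q$ if $a$ is odd,
\item $P=\bigoplus_{a\in F}\Z\de_a$ and $P_{\ge0}=\bigoplus_{a\in F}\Z_{\ge0}\de_a$, where $\mu\in P$ has degree $\sum_a\mu_a$,
\item $\bq(\mu,\nu)=\prod_aq_a^{\mu_a\nu_a}$ for $\mu,\nu\in P$,
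\item $I_A=\{1,\dots,n-1\}$ and $\al_i=\de_{i+1}-\de_i$ for $i\in I_A$.
\end{itemize}
We say that $F$ \emph{carries} a partition $\nu$ if $\nu_{n_0+1}\le n_1$. This always holds when $n\ge|\nu|$. A \emph{cut} is a decomposition $F=F_1\sqcup F_2$ with $F_1<F_2$.

Let $(\chi_{il})_{i,l\in K}$ be a symmetric matrix with entries in $\Bbbk^\times$, and let $\ff_K$ be the free algebra on $\theta_i$ $(i\in K)$. Define $\partial_i$ (resp.\ $\partial'_i$) on a word by summing over all ways to delete one $\theta_i$, with coefficient $\prod\chi_{il}$ over the factors $\theta_l$ to its left (resp.\ right). Let $\cR_K$ be the largest subspace which is stable under all $\partial_i$ and whose elements have no constant term. This is the radical of Lusztig's form.

By \cite[Section 1.2]{Lu}, whose arguments apply to any symmetric matrix, $\cR_K$ is a $\Z^K$-graded ideal, stable under reversal of words, and it has the same description in terms of the $\partial'_i$. In particular it is unchanged when all $\chi_{il}$ are inverted. For $u\in\ff_K$ we write $u(e)$ for the result of substituting $e_i$ for $\theta_i$.

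\subsection{Polynomial representations of type $A$}
Put $\chi_{il}=\bq(\al_i,\al_l)$ and $k_i=k_{\al_i}$ for $i,l\in I_A$. The algebra $\U_A=\U_A(F)$ is generated by $e_i,f_i$ $(i\in I_A)$ and the group $\{k_\mu\}\cong P$, subject to
\begin{equation}\label{eq:weyl}
\begin{gathered}
k_\mu e_ik_\mu^{-1}=\bq(\mu,\al_i)e_i,\qquad k_\mu f_ik_\mu^{-1}=\bq(\mu,\al_i)^{-1}f_i,\\
[e_i,f_l]=\de_{il}\frac{k_i-k_i^{-1}}{q-q^{-1}},
\end{gathered}
\end{equation}
and $u(e)=u(f)=0$ for $u\in\cR_{I_A}$. It is the generalized quantum group of finite type $A$ (see \cite{KL,KY}). The $k_\mu$ are group-like, and
\begin{equation}\label{eq:delta}
\Delta(e_i)=1\ot e_i+e_i\ot k_i^{-1},\qquad \Delta(f_i)=f_i\ot1+k_i\ot f_i.
\end{equation}
A vector has weight $\mu$ if each $k_\nu$ acts on it by $\bq(\nu,\mu)$. Setting $E_i=e_ik_{\al_i}$, we have
\begin{equation}\label{eq:E}
\Delta(E_i)=E_i\ot1+k_i\ot E_i,\qquad f_iE_l-\chi_{il}E_lf_i=\de_{il}\frac{1-k_i^2}{q-q^{-1}}.
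\end{equation}
For a $\Z^K$-homogeneous $u$ of weight $\beta$, the element $u(E)$ is a nonzero multiple of $u(e)k_\beta$. Hence $\rho(E_i)=q_i^{-1}f_i$ and $\rho(k_\mu)=k_\mu$ define an anti-involution with $\Delta\rho=(\rho\ot\rho)\Delta$.

The natural module $V$ has a basis $v_a$ of weight $\de_a$ $(a\in F)$, with $e_iv_i=v_{i+1}$ and $f_iv_{i+1}=v_i$. The Hecke algebra $H_d$ acts on $V^{\ot d}$ through
\[
\check R(v_a\ot v_b)=
\begin{cases}
v_b\ot v_a & (a<b),\\
q_a\,v_a\ot v_a & (a=b),\\
v_b\ot v_a+(q-q^{-1})v_a\ot v_b & (a>b).
\end{cases}
\]
We use Schur--Weyl duality in the following form (\cite[Section 3]{KY}, see also \cite{BKK}). We have $V^{\ot d}\cong\bigoplus_\nu V_F(\nu)\ot S^\nu$, summed over the partitions of $d$ carried by $F$. Here $S^\nu$ is the irreducible $H_d$-module of type $\nu$. The $V_F(\nu)$ are pairwise non-isomorphic and absolutely irreducible, and their characters are the hook Schur functions.

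We realize $V_F(\nu)$ as $p_\nu V^{\ot d}$, for a seminormal primitive idempotent $p_\nu\in H_d$ chosen independently of $F$. It is zero if $F$ does not carry $\nu$. Let $\cP(F)$ be the category of arbitrary direct sums of the $V_F(\nu)$, and call $\nu$ a \emph{constituent} of $M$ if $V_F(\nu)$ occurs in $M$. We record four consequences.

\begin{itemize}
\item[(P1)] $\cP(F)$ has a braiding $c$ with $c_{V,V}=\check R$. For $m\in M_\mu$ and $m'\in N_\nu$,
\[
c_{M,N}(m\ot m')\in\bq(\mu,\nu)\,m'\ot m+\textstyle\sum_{\beta>0}N_{\nu+\beta}\ot M_{\mu-\beta}.
\]
This holds for $\check R$, hence for tensor powers of $V$ and their summands.

\item[(P2)] The form on $V^{\ot d}$ with orthonormal basis $v_{a_1}\ot\dots\ot v_{a_d}$ satisfies $(uv,w)=(v,\rho(u)w)$. Since $\check R$ and hence $p_\nu$ are self-adjoint, it is nondegenerate on $V_F(\nu)$.

\item[(P3)] For $F'\subset F$, let $M_{F'}$ be the sum of the weight spaces of $M$ whose weights are supported on $F'$. For consecutive letters $a<b$ of $F'$, let the corresponding generators of $\U_A(F')$ act on $M_{F'}$ by $e_{b-1}\cdots e_a$ and $f_a\cdots f_{b-1}$. By \eqref{eq:delta} this is compatible with tensor products, and it preserves $V$ and $\check R$. So it is an exact braided monoidal functor $\cP(F)\to\cP(F')$ taking $V_F(\nu)$ to $V_{F'}(\nu)$. If $F'$ carries all constituents of $M$, then it is bijective on ${\rm Hom}(M,N)$ and ${\rm Hom}(N,M)$ for every $N$.

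\item[(P4)] Let $F=F_1\sqcup F_2$ be a cut. If $F_1$ carries $\la$, then $V_{F_1}(\la)$ contains the lowest weight vector of $V_F(\la)$, because it is stable under all $f_i$. Likewise, if $F_2$ carries $\nu$, then $V_{F_2}(\nu)$ contains the highest weight vector of $V_F(\nu)$. If both hold, then $F$ carries every $\kappa$ with Littlewood--Richardson coefficient $c^\kappa_{\la\nu}\ne0$, by the branching rule for hook Schur functions.
\end{itemize}

\subsection{The algebra $\U(F)$}
Throughout the paper we fix the following data, which describe the ends of the diagram:
\begin{itemize}
\item a finite set $J=\Jl\cup\Jr$ of left and right nodes,
\item partitions $\la_j$ $(j\in J)$, with $\la_j=\emptyset$ for $j\in\Jl\cap\Jr$,
\item a symmetric matrix $(t_{jj'})_{j,j'\in J}$ with entries in $\Bbbk^\times$.
\end{itemize}
A pair $(j,j')$ is \emph{opposite} if $j\notin\Jr$ and $j'\notin\Jl$. We require $t_{jj'}=1$ for opposite pairs.

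A finite alphabet $F$ is \emph{admissible} if it has a cut both parts of which carry every $\la_j$. For such $F$, put $X_j=V_F(\la_j)$ and choose lowest and highest weight vectors $x_j,y_j\in X_j$, with $x_j=y_j=1$ if $\la_j=\emptyset$. Put
\[
\al_j={\rm wt}(x_j)\quad(j\in\Jl),\qquad \al_j=-{\rm wt}(y_j)\quad(j\in\Jr).
\]
Let $I=I_A\sqcup J$ and $\chi_{il}=t_{il}\,\bq(\al_i,\al_l)$, where $t_{il}=1$ unless $i,l\in J$. By (P4), $\al_j$ and $\al_{j'}$ have disjoint supports for an opposite pair, so $\chi_{jj'}=1$.

\begin{df}{\rm
The algebra $\U(F)$ is generated by $e_i,f_i$ $(i\in I)$, the $k_\mu$, and elements $z_j^{\pm1}$ $(j\in J)$ commuting with each other and with the $k_\mu$. Put $k_j=z_jk_{\al_j}$ for $j\in J$. The relations are \eqref{eq:weyl} for $i,l\in I$, together with
\begin{gather*}
z_je_iz_j^{-1}=t_{ji}e_i,\qquad z_jf_iz_j^{-1}=t_{ji}^{-1}f_i,\\
u(e)=u(f)=0\quad(u\in\cR_{I_A\cup\Jl}\cup\cR_{I_A\cup\Jr}),\\
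[e_j,e_{j'}]=[f_j,f_{j'}]=0\quad\text{for opposite $(j,j')$}.
\end{gather*}
We denote by $\cC(F)$ the category of all $\U(F)$-modules $M=\bigoplus_{\mu\in P_{\ge0}}M_\mu$.}
\end{df}

As usual, \eqref{eq:delta} and $\Delta(z_j)=z_j\ot z_j$ make $\U(F)$ a bialgebra, so $\cC(F)$ is monoidal.

The whole setting has a symmetry. It reverses the order of $F$ and the order of tensor factors, exchanges $e_i$ with $f_i$, $\Jl$ with $\Jr$ and $x_j$ with $y_j$, and inverts the $z_j$. The formula for $\check R$ is unchanged. We call the transform of a statement under this symmetry its \emph{mirror image}.

\subsection{Affine types}\label{subsec:affine}
Take $\Jl=\{0\}$ and $\Jr=\{\infty\}$. The type of the left end is as follows, and the right end is its mirror image.
\[
\begin{array}{c|c|c}
(\la_0,t_{00}) & \text{even letters} & \text{odd letters}\\ \hline
((2),1) & C\ \ (\al_0=2\de_1) & D\ \ (\al_0=\de_1+\de_2)\\
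((1,1),1) & D & C\\
((1),1) & B\ \ (\al_0=\de_1) & B^\bullet\\
((1),-1) & B^\bullet & B
\end{array}
\]
Here $B^\bullet$ means that $\chi_{00}=-q^{\pm1}$, which corresponds to a non-isotropic odd node. Choosing both ends from this table gives all the pairs in \cite[Section 8.3]{KLO}.

Let $F$ have parity sequence $\e=(\e_1,\dots,\e_n)$ with $n\ge5$. To obtain the algebra $\U_D(\e)$ of \cite{KLO}, take $t=1$, take $\la_0=(2)$ if $\e_1=1$ and $\la_0=(1,1)$ if $\e_1=0$, and choose $\la_\infty$ from $\e_n$ in the same way. Our node $\infty$ is their node $n$.

Indeed, Lusztig's form is nondegenerate on the negative half of $\U_D(\e)$ \cite[Proposition 2.4]{KLO}, so its Serre relations generate $\cR_I$. Each of them omits $0$, or omits $\infty$, or is the commutator of these two nodes. Hence they are equivalent to our relations. The same argument applies to the ordinary quantum affine algebras by \cite[Theorem 33.1.3]{Lu}, and to the algebras of \cite{KLO2} by Section 2.3 there, after rescaling $f_0$ and $f_\infty$.

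The level $\ell$ part $\cC^\ell(\e)$ of the category of \cite{KLO} is then the full subcategory of $\cC(F)$ on which $z_0=z_\infty^{-1}=(-q)^\ell$.

A head diagram is attached by putting all of its nodes in $J$. One takes $\la_j=(1)$ for a node joined to the end of the chain and $\la_j=\emptyset$ for the others, and $t$ records the Cartan matrix of the head. Nodes in $\Jl\cap\Jr$ allow the diagram to close up into a cycle.

\section{Tensor operators}\label{sec:tensor}

\subsection{Extremal coefficients}
Let $X=V_F(\la)\ne0$ have lowest weight vector $x$ of weight $\xi$. Let $x^*$ be the functional with $x^*(x)=1$ which vanishes on the other weight spaces. We define $y^*$ similarly for a highest weight vector $y$.

\begin{lem}\label{lem:extremal}
Let $M$ be a weight module over $\U_A$.
\begin{enumerate}
\item If $N\subset M$ is a graded subspace stable under the $e_i$, then $x\ot N$ generates $X\ot N$ under the $e_i$.
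\item A subspace of $X\ot M$ which is stable under the $f_i$ and killed by $x^*\ot1$ is zero.
\item The map $x^*\ot1$ commutes with the $e_i$, and $f_i(x\ot m)=\bq(\al_i,\xi)\,x\ot f_im$.
\item If $M\in\cP(F)$, then $c_{X,M}(x\ot m)=k_\xi m\ot x$ and $(x^*\ot1)c_{M,X}(m\ot w)=x^*(w)k_\xi m$.
\end{enumerate}
\end{lem}
\pf Part (1) follows by induction from $e_i(w\ot m)=w\ot e_im+e_iw\ot k_i^{-1}m$. For (2), use
\[
(\phi f_i\ot1)v=(\phi\ot1)f_iv-f_i(\phi k_i\ot1)v\qquad(\phi\in X^*),
\]
together with the fact that the functionals $x^*f_{i_1}\cdots f_{i_r}$ span $X^*$. Part (3) follows from \eqref{eq:delta}, and (4) from (P1).
\qed\smallskip

By (1)--(3), morphisms $a:X\ot M\to N$, $b:M\to X\ot N$ and $G:X\ot M\to X'\ot N$ are determined by their \emph{extremal coefficients}
\[
a(x\ot-),\qquad(x^*\ot1)b,\qquad(x'^*\ot1)G(x\ot-).
\]
Applying (1)--(3) on one side and their mirror images on the other, we see that morphisms $X\ot M\ot Y\to N$ and $N\to X\ot M\ot Y$ are also determined by their coefficients at $x,y$ and at $x^*,y^*$, respectively.

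\subsection{Serre relations}
In this subsection $K=I_A\cup\Jl$, and we only need $F$ to carry the $\la_j$. Let $T=\bigoplus_kT_k$ be the tensor algebra of $\bigoplus_{j\in\Jl}X_j$. Define morphisms $d_j:T_k\to X_j\ot T_{k-1}$ on $X_{j_1}\ot\dots\ot X_{j_k}$ by
\[
d_j=\sum_{s\,:\,j_s=j}t_{jj_1}\cdots t_{jj_{s-1}}\ c_{X_{j_1}\ot\dots\ot X_{j_{s-1}},\,X_j}\ot1.
\]
Define submodules $\cN_k\subset T_k$ by
\[
\cN_0=0,\qquad\cN_k=\bigcap_{j\in\Jl}d_j^{-1}(X_j\ot\cN_{k-1}),
\]
and put $\cN=\bigoplus_k\cN_k$. Let $\cN_k^\perp$ be the orthogonal complement for the form of (P2). By (P3), both $\cN_k$ and $\cN_k^\perp$ are compatible with truncation.

For $l\in I_A$ and $u\in\ff_K$ of weight $\beta\in P$, put $\mathsf E_lu=\theta_lu-\bq(\al_l,\beta)u\theta_l$. Let $B=\bigoplus_kB_k$ be the subalgebra of $\ff_K$ generated by the elements
\begin{equation}\label{eq:gens}
\mathsf E_{i_1}\cdots\mathsf E_{i_r}\theta_j\qquad(r\ge0,\ i_1,\dots,i_r\in I_A,\ j\in\Jl),
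\end{equation}
graded by the number of factors from $\Jl$.

\begin{lem}\label{lem:radical}
We have $\ff_K=B\,\ff_{I_A}$ and $\partial'_iB=0$ for $i\in I_A$. There is a surjective algebra homomorphism $\pi:B\to T$ with $\pi(\theta_j)=x_j$, which intertwines $\mathsf E_i$ with $E_i$ and $\partial_i$ with $(q-q^{-1})f_i$ for $i\in I_A$. Moreover,
\[
B\cap\cR_K=\pi^{-1}(\cN),\qquad\cR_K=\pi^{-1}(\cN)\,\ff_{I_A}+B\,\cR_{I_A}.
\]
\end{lem}
\pf {\em Step 1}. The element \eqref{eq:gens} equals $\theta_{i_1}\cdots\theta_{i_r}\theta_j$ plus words in which $\theta_j$ stands further to the left. Order words by the sum of the positions of their factors from $\Jl$. By triangularity, the products of elements \eqref{eq:gens}, followed by a word in $\ff_{I_A}$, form a basis of $\ff_K$. So $B$ is free on \eqref{eq:gens} and $\ff_K=B\,\ff_{I_A}$. Define $\pi$ by sending \eqref{eq:gens} to $E_{i_1}\cdots E_{i_r}x_j$.

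{\em Step 2}. For $u$ of weight $\beta$ and $l\in I_A$, direct computation gives
\begin{align*}
\partial_i\mathsf E_lu&=\chi_{il}\mathsf E_l\partial_iu+\de_{il}\bigl(1-\bq(\al_i,\beta)^2\bigr)u&&(i\in K),\\
\partial'_i\mathsf E_lu&=\theta_l\,\partial'_iu-\chi_{il}\,\bq(\al_l,\beta)(\partial'_iu)\theta_l&&(i\in I_A).
\end{align*}
The second formula shows that $\partial'_iB=0$. Comparing the first with \eqref{eq:E} gives the intertwining property on the generators. It extends to $B$, since all four operators satisfy $D(uv)=D(u)v+\bq(\al_i,\beta)uD(v)$.

The first formula also shows that $\partial_j$ $(j\in\Jl)$ kills every generator \eqref{eq:gens} except $\theta_j$. So $\partial_j$ preserves $B$, and Lemma \ref{lem:extremal}(4) gives
\begin{equation}\label{eq:dj}
\pi\partial_j=(x_j^*\ot1)\,d_j\,\pi.
\end{equation}

{\em Step 3}. By Step 2, $\pi^{-1}(\cN)$ is stable under all $\partial_i$ $(i\in K)$. Its elements have no constant term, so it lies in $\cR_K$. Conversely, we show $\pi(B_k\cap\cR_K)\subset\cN_k$ by induction on $k$, the case $k=0$ being clear. The image of $d_j\pi(B_k\cap\cR_K)$ in $X_j\ot(T/\cN)$ is stable under the $f_i$. It is killed by $x_j^*\ot1$, by \eqref{eq:dj} and induction. So it is zero by Lemma \ref{lem:extremal}(2), as required.

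{\em Step 4}. Modulo $B\cR_{I_A}$, an element of $\cR_K$ has the form $\sum_su_sv_s$, where $u_s\in B$ and the $v_s\in\ff_{I_A}$ are homogeneous and linearly independent modulo $\cR_{I_A}$. Choose $v_s$ of maximal length. Some linear combination of products of the $\partial'_i$ $(i\in I_A)$ sends $v_s$ to $1$ and the other $v_{s'}$ to $0$. Since $\partial'_i(uv)=u\,\partial'_iv$ for $u\in B$, we get $u_s\in\cR_K$. Removing this term and repeating proves the last formula.
\qed

\begin{lem}\label{lem:algebra}
Let $\U_A\to\mathcal E$ be an algebra homomorphism, and let $E_j\in\mathcal E$ $(j\in\Jl)$ satisfy $k_\mu E_jk_\mu^{-1}=\bq(\mu,\al_j)E_j$. The following are equivalent.
\begin{enumerate}
\item[(a)] We have $f_iE_j=\chi_{ij}E_jf_i$ for $i\in I_A$, $j\in\Jl$, and $u(E)=0$ for $u\in\cR_K$.
\item[(b)] There is an algebra homomorphism $A:T\to\mathcal E$ with $A(x_j)=E_j$ and $A(\cN)=0$, such that $gA(w)=\sum A(g_{(1)}w)g_{(2)}$ for $g\in\U_A$ and $w\in T$.
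\end{enumerate}
\end{lem}
\pf The last condition in (b) says that $A$ preserves weights and that
\begin{equation}\label{eq:equiv}
A(gw)=gA(w)-\bq(\al_i,\beta)A(w)g\qquad(g=E_i,f_i;\ i\in I_A)
\end{equation}
for $w$ of weight $\beta$. Assume (a). By Lemma \ref{lem:radical}, $A(\pi u)=u(E)$ is well defined and kills $\cN$. Equation \eqref{eq:equiv} for $g=E_i$ is the definition of $\mathsf E_i$. For $g=f_i$ it follows from $\partial'_iB=0$ and the identity
\[
f_iu(E)-\bq(\al_i,\beta)u(E)f_i=\frac{(\partial_iu)(E)-\bq(\al_i,\beta-\al_i)(\partial'_iu)(E)\,k_i^2}{q-q^{-1}},
\]
which is a consequence of \eqref{eq:E} and (a).

Assume (b). Then \eqref{eq:equiv} gives $f_iE_j=\chi_{ij}E_jf_i$, and $A(\pi u)=u(E)$ for $u\in B$. The last formula of Lemma \ref{lem:radical} now gives (a).
\qed

\begin{prop}\label{prop:serre}
Let $M\in\cP(F)$, and let $e_j,f_j$ $(j\in\Jl)$ be operators on $M$ of weights $\al_j,-\al_j$.
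\begin{enumerate}
\item The relations $[f_i,e_j]=0$ $(i\in I_A)$ and $u(e)=0$ $(u\in\cR_K)$ hold if and only if there are morphisms $a_j:X_j\ot M\to M$ with $a_j(x_j\ot-)=e_jk_{\al_j}$, whose iterates $T_k\ot M\to M$ vanish on $\cN_k\ot M$.
\item The relations $[e_i,f_j]=0$ $(i\in I_A)$ and $u(f)=0$ $(u\in\cR_K)$ hold if and only if there are morphisms $b_j:M\to X_j\ot M$ with $(x_j^*\ot1)b_j=f_j$, whose iterates $M\to T_k\ot M$ take values in $\cN_k^\perp\ot M$.
\end{enumerate}
\end{prop}
\pf For (1), apply Lemma \ref{lem:algebra} to $\mathcal E={\rm End}_\Bbbk(M)$ and $E_j=e_jk_{\al_j}$, and put $a_j(w\ot m)=A(w)m$.

For (2), apply it to the opposite algebra of ${\rm End}_\Bbbk(M)$, to which $\U_A$ maps through $\rho$, with $f_j$ in place of $E_j$. Since $\cR_K$ is stable under reversal, (a) is equivalent to the stated relations. Relate $A$ and $b_j$ by
\[
((w,-)\ot1)\,b_j=(x_j,x_j)A(w)\qquad(w\in X_j).
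\]
The last condition in (b) reads $A(w)\rho(g)=\sum\rho(g_{(2)})A(g_{(1)}w)$ in ${\rm End}_\Bbbk(M)$. By (P2), this says that $b_j$ is $\U_A$-linear. Pairing the $k$-th iterate with $w\in X_{j_1}\ot\dots\ot X_{j_k}$ gives $\prod_s(x_{j_s},x_{j_s})A(w)$. As $\cN_k$ is graded by the multiset $\{j_1,\dots,j_k\}$, the condition $A(\cN)=0$ is the stated one.
\qed

\subsection{Modules with polynomial weights}
The next result is in the spirit of the presentations of Schur (super)algebras in \cite{DG,EK}. We include a proof for arbitrary parity sequences.

\begin{prop}\label{prop:poly}
Every weight module over $\U_A(F)$ with weights in $P_{\ge0}$ belongs to $\cP(F)$.
\end{prop}
\pf Let $S(F,d)$ be the quotient of $\U_A(F)$ by the common annihilator of all such modules of degree $d$. It maps onto $\prod_{|\nu|=d}{\rm End}\,V_F(\nu)$, and we show that this map is injective. By the Cauchy identity for hook Schur functions \cite[Appendix A]{CW}, it suffices to prove the coefficientwise inequality
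\begin{equation}\label{eq:hilb}
H_F(\tau):=\sum_d\dim S(F,d)\,\tau^d\ \le\ (1+\tau)^{2n_0n_1}(1-\tau)^{-n_0^2-n_1^2}.
\end{equation}
We use induction on $n$, the case $n=1$ being clear. Let $F'=F\setminus\{1\}$ have $n'$ letters of the same parity as $1$ and $n''$ of the other parity. Put $h(\tau)=\sum_sh_s\tau^s=(1+\tau)^{n''}(1-\tau)^{-n'}$.

{\em Step 1}. The matrix $\chi$ of $\U_A(F)$ arises from $F'$ by adding one left node $1$, with $\la_1=(1)$ and $t_{11}=q_1$. In this case $\cN$ is an ideal by Lemma \ref{lem:radical}, and $\cN_2=\ker(1+q_1\check R)$. This kernel contains $v_a\ot v_a$ when $q_a\ne q_1$, and a nonzero multiple of $v_b\ot v_a$ plus $v_a\ot v_b$ for each $a<b$. So $\dim T_s/\cN_s\le h_s$.

Let $\U_s^+$ (resp.\ $\U_s^-$) be the span of the words in the $e_i$ (resp.\ $f_i$) with exactly $s$ factors $e_1$ (resp.\ $f_1$). By Lemma \ref{lem:radical} and reversal, we have
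\[
\U_s^+\subset Z_s^+\,\U_A(F'),\qquad\U_s^-\subset\U_A(F')\,Z_s^-,
\]
for subspaces $Z_s^\pm\subset\U_s^\pm$ of dimension at most $h_s$.

{\em Step 2}. Let $\U^0$ be the span of the $k_\mu$, and let $1_p\in S(F,d)$ be the projection onto the weights with $\mu_1=p$. The commutation relations give
\[
\U_s^+\U^0\U^-\subset\U^-\U^0\U_s^++\sum_{r<s}\U_r^+\U^0\U^-,
\]
where $\U^-=\sum_{s'}\U^-_{s'}$. Since $\U_s^+1_p=0$ for $s>p$, the space $S(F,d)1_p$ is spanned by the $\U_s^+\U^0\U_{s'}^-1_p$ with $s\le p$. Hence it is spanned by the $Z_s^+\,\U_A(F')\,Z_{s'}^-1_p$ with $s\le p$, in which the middle factor acts through $S(F',d-p-s')$. Therefore $H_F\le(1-\tau)^{-1}h^2H_{F'}$, and \eqref{eq:hilb} follows.
\qed

\section{Truncation functors}\label{sec:trunc}

\subsection{Another description of $\cC(F)$}
Let $F$ be admissible. Consider tuples consisting of $M\in\cP(F)$, commuting automorphisms $z_j$ $(j\in J)$ of $M$, and morphisms
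\begin{align*}
a_j&:X_j\ot M\to M,& b_j&:M\to X_j\ot M&&(j\in\Jl),\\
a'_j&:M\ot X_j\to M,& b'_j&:M\to M\ot X_j&&(j\in\Jr),
\end{align*}
with $a'_j=b_j$ and $b'_j=a_j$ for $j\in\Jl\cap\Jr$. Call a morphism $D:X_j\ot N\to M\ot X_{j'}$ \emph{separated} if $(1\ot y_{j'}^*)D(x_j\ot-)=0$. Unlike the coefficients following Lemma \ref{lem:extremal}, this one does not determine $D$.

We impose the following conditions and their mirror images.
\begin{itemize}
\item[(R1)] For $j\in J$ and $j'\in\Jl$, we have $z_ja_{j'}=t_{jj'}a_{j'}(1\ot z_j)$ and $b_{j'}z_j=t_{jj'}(1\ot z_j)b_{j'}$.
\item[(R2)] The iterates of the $a_j$ vanish on $\cN_k\ot M$, and the iterates of the $b_j$ take values in $\cN_k^\perp\ot M$.
\item[(R3)] For $j,j'\in\Jl$, as morphisms $X_j\ot M\to X_{j'}\ot M$,
\[
(1\ot a_j)(c\ot1)(1\ot b_{j'})-b_{j'}a_j
=\de_{jj'}\frac{(1\ot z_j)c_{M,X_j}c_{X_j,M}-1\ot z_j^{-1}}{q-q^{-1}}.
\]
\item[(R4)] For opposite $(j,j')$, we have $a_j(1\ot a'_{j'})=a'_{j'}(a_j\ot1)$ and $(1\ot b'_{j'})b_j=(b_j\ot1)b'_{j'}$.
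\item[(R5)] For opposite $(j,j')$, the morphism $D_{jj'}=b'_{j'}a_j-(a_j\ot1)(1\ot b'_{j'})$ is separated.
\end{itemize}

\begin{thm}\label{thm:tuples}
The formulas
\[
e_jk_{\al_j}=a_j(x_j\ot-),\qquad f_j=(x_j^*\ot1)b_j\qquad(j\in\Jl)
\]
and their mirror images identify $\cC(F)$ with the category of tuples satisfying {\rm(R1)--(R5)} and their mirror images. On $M\ot N$ we have
\begin{equation}\label{eq:tensor}
\begin{split}
a_j&=a_j^M\ot z_j^{-1}+(1\ot a_j^N)(c_{X_j,M}\ot1),\\
b_j&=b_j^M\ot1+(c_{M,X_j}\ot1)(z_j\ot b_j^N).
\end{split}
\end{equation}
\end{thm}
\pf By Proposition \ref{prop:poly}, an object of $\cC(F)$ restricts to an object of $\cP(F)$. By Proposition \ref{prop:serre}, the relations $[f_i,e_j]=[e_i,f_j]=0$ $(i\in I_A,\ j\in\Jl)$ and those from $\cR_{I_A\cup\Jl}$ amount to the existence of $a_j,b_j$ satisfying (R2). These morphisms are unique by Lemma \ref{lem:extremal}.

Each equation in (R1), (R3) and (R4) is equivalent to the equality of the extremal coefficients of its two sides. For (R1), this equality gives the relations involving $z_j$. For (R3), Lemma \ref{lem:extremal}(4) shows that it reads
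\[
\bq(\al_j,\al_{j'})\,e_jk_{\al_j}f_{j'}-f_{j'}e_jk_{\al_j}=\de_{jj'}\frac{z_jk_{\al_j}^2-z_j^{-1}}{q-q^{-1}}.
\]
This is the relation \eqref{eq:weyl} for $[e_j,f_{j'}]$, multiplied on the right by $k_{\al_j}$.

For an opposite pair we have $\bq(\al_j,\al_{j'})=1$. So (R4) gives $[e_j,f_{j'}]=0$ and $[f_j,e_{j'}]=0$. The coefficient in (R5) is $[e_{j'},e_j]k_{\al_j}$. Together with the mirror images, these are all the defining relations.

By uniqueness, a $\U_A$-linear map commutes with $e_j,f_j$ if and only if it is compatible with $a_j,b_j$. Finally, \eqref{eq:tensor} follows by comparing extremal coefficients with \eqref{eq:delta}, using Lemma \ref{lem:extremal}(4).
\qed

\subsection{Truncation}
Conditions (R1)--(R4) are preserved by the functor of (P3). The next lemma deals with (R5).

\begin{lem}\label{lem:cut}
Let $X=X_j$, $Y=X_{j'}$, and let $D:X\ot N\to M\ot Y$ be a morphism in $\cP(F)$. Suppose that $F'\subset F$ has a cut $F_1'\sqcup F_2'$ such that $F_1'$ carries $\la_j$ and $F_2'$ carries $\la_{j'}$.
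\begin{enumerate}
\item If $D$ is separated, then so is its truncation $D_{F'}$.
\item The converse holds if $F_2'$ carries every constituent of $N$.
\end{enumerate}
\end{lem}
\pf Extend the cut to a cut $F=F_1\sqcup F_2$, and write $x=x_j$, $y=y_{j'}$. By (P4), $x\in X_{F_1}$ and $y\in Y_{F_2}$. Let
\[
\ov D:X_{F_1}\ot N\longrightarrow M\ot Y_{F_2}
\]
be the restriction of $D$, followed by the projection along the other weight spaces of $Y$. It commutes with $\U_A(F_1)$ and $\U_A(F_2)$.

We claim that $D$ is separated if and only if $\ov D=0$. One direction is clear. Suppose that $D$ is separated. Since $\U_A(F_1)$ acts trivially on $Y_{F_2}$, the map $(1\ot y^*)\ov D$ is $\U_A(F_1)$-linear. It vanishes on $x\ot N$, so it is zero by Lemma \ref{lem:extremal}(1) for $F_1$. Thus the image of $\ov D$ is a $\U_A(F_2)$-submodule killed by $1\ot y^*$. It is zero by the mirror image of Lemma \ref{lem:extremal}(2) for $F_2$.

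The claim also applies to $D_{F'}$, and $\ov{D_{F'}}$ is the restriction of $\ov D$ to $X_{F_1'}\ot N_{F'}$. This proves (1).

For (2), note that $X_{F_1}\ot N_{F_2}$ is a direct sum of irreducible $\U_A(F_1)\ot\U_A(F_2)$-modules $X_{F_1}\ot V_{F_2}(\nu)$. Each contains the nonzero subspace $X_{F_1'}\ot V_{F_2'}(\nu)$, on which $\ov D$ vanishes. So $\ov D$ vanishes on $X_{F_1}\ot N_{F_2}$, and the map $g=(1\ot y^*)D(x\ot-)$ kills $N_{F_2}$. By (P4), $N_{F_2}$ contains all highest weight vectors of $N$. By Lemma \ref{lem:extremal}(3) and its mirror image, $g$ commutes with each $f_i$ up to a nonzero scalar. Hence $g=0$.
\qed\smallskip

From now on we regard objects of $\cC(F)$ as tuples. For admissible $F'\subset F$, applying (P3) to a tuple defines a functor
\[
\tr:\cC(F)\longrightarrow\cC(F'),\qquad M\longmapsto M_{F'},
\]
by Lemma \ref{lem:cut}(1) and its mirror image. It is exact, it is monoidal by \eqref{eq:tensor}, and these functors are compatible with composition.

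\subsection{Infinite alphabets}
For an infinite alphabet $\I$, let $\cP(\I)$ and $\cC(\I)$ be the inverse limits of $\cP(F)$ and $\cC(F)$ over the admissible finite subsets $F\subset\I$. Thus an object is a space $M$ graded by $\bigoplus_{a\in\I}\Z_{\ge0}\de_a$, with compatible module structures on all $M_F$. Both categories are abelian and monoidal.

By (P3), the multiplicity space of $V_F(\nu)$ in $M_F$ is the same for all $F$ carrying $\nu$. So every object of $\cP(\I)$ is a direct sum of the limits $V_\I(\nu)$, and (P3) remains true for infinite alphabets. An object of $\cC(\I)$ is a tuple in $\cP(\I)$ all of whose admissible finite truncations satisfy (R1)--(R5) and their mirror images.

\section{Super duality}\label{sec:duality}

Let $\I'\subset\I$ be alphabets, each infinite or admissible. Call a partition $\nu$ \emph{stable} for $\I'$ if some finite $F'\subset\I'$ has two cuts such that
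\begin{itemize}
\item all four parts carry every $\la_j$,
\item the right part of the first cut and the left part of the second cut carry $\nu$.
\end{itemize}

\begin{thm}\label{thm:main}
The functor $\tr:\cC(\I)\to\cC(\I')$ restricts to an equivalence between the full subcategories of objects all of whose constituents are stable for $\I'$. In particular, the following hold.
\begin{enumerate}
\item If $\I'$ is infinite, then $\tr:\cC(\I)\to\cC(\I')$ is an equivalence of monoidal categories.
\item Let $p$ be the largest number of rows of a $\la_j$, and let $r\ge p$. If $\I'$ has at least $r+p$ even letters, then $\tr$ is an equivalence on the objects whose constituents have at most $r$ rows.
\end{enumerate}
\end{thm}
\pf A stable partition is carried by $\I'$. So if $M\in\cP(\I)$ has stable constituents, then by (P3) truncation is bijective on morphisms whose source or target is $M$.

{\em Step 1}. Let $M,N\in\cC(\I)$ have stable constituents. A morphism $M_{\I'}\to N_{\I'}$ in $\cC(\I')$ lifts uniquely to a morphism $M\to N$ in $\cP(\I)$. Its compatibility with the structure morphisms is a set of equations between morphisms with source $M$ or target $N$. These hold because they hold after truncation. So $\tr$ is fully faithful.

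{\em Step 2}. Let $M'\in\cC(\I')$ have stable constituents. Write $M'=\bigoplus_\nu V_{\I'}(\nu)\ot L_\nu$ with multiplicity spaces $L_\nu$, and put
\[
M=\bigoplus_\nu V_\I(\nu)\ot L_\nu.
\]
The structure morphisms of $M'$ lift uniquely to $M$, and the lifts of the $z_j$ are commuting automorphisms. Each condition in (R1), (R2) and (R4) is the vanishing of a morphism with source or target $M$. For the second half of (R2), this is the morphism $M\to(T_k/\cN_k^\perp)\ot M$. So these conditions hold for $M$.

Condition (R3) is the vanishing of a morphism with source $X_j\ot M$. By stability and (P4), $\I'$ carries every constituent of $X_j\ot M$. So (R3) also holds, by (P3).

{\em Step 3}. Fix an opposite pair $(j,j')$, an admissible finite $F\subset\I$ and a constituent $\nu$ of $M$. Let $N$ be the $\nu$-isotypic component of $M$, and let $D$ be the restriction of $D_{jj'}$ to $X_j\ot N$. Choose $F'\subset\I'$ as in the definition of stability. Since $M'\in\cC(\I')$, the morphism $D_{F'}$ is separated. Lemma \ref{lem:cut}(2), applied to the first cut, shows that $D_{F\cup F'}$ is separated. Hence so is $D_F$, by Lemma \ref{lem:cut}(1). This proves (R5).

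The mirror images follow in the same way, using the second cut. Thus $M\in\cC(\I)$ and $\tr(M)=M'$, which proves the equivalence.

If $\I'$ is infinite, then every partition is stable, and we get (1). For (2), take for $F'$ a set of $r+p$ even letters, cut into parts of sizes $(p,r)$ and $(r,p)$.
\qed

\begin{cor}\label{cor:all}
For any two infinite alphabets $\I_1$ and $\I_2$, there is an equivalence of monoidal categories $\cC(\I_1)\simeq\cC(\I_2)$. It is compatible with the operators $z_j$ and preserves the multiplicity of each constituent.
\end{cor}
\pf Apply Theorem \ref{thm:main}(1) to the two inclusions into the concatenation $\I_1\sqcup\I_2$.
\qed

\section{Oscillator representations}\label{sec:osc}

\subsection{Comparison of the functors}
We keep the notation of Section \ref{subsec:affine}, with $t=1$. The two cases of \cite{KLO} are as follows, where $\bm\e$ has length $2m+1$.
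\[
\begin{array}{c|c|c|c|c}
\text{type} & \la_0=\la_\infty & \bm\e & G_\ell & \ell'\\ \hline
\mathfrak c & (2) & (1,0,\dots,0,1) & O_\ell & \ell\\
\mathfrak d & (1,1) & (0,1,\dots,1,0) & Sp_{2\ell} & 2\ell
\end{array}
\]
Let $\un{\bm\e}$ and $\ov{\bm\e}$ be the subsequences of even and odd letters of $\bm\e$.

The truncations of \cite[Section 3]{KLO} are defined by $q$-commutators of two generators. On $M_{F'}$ one of the two monomials vanishes, because it begins by removing a letter which is absent. For a node of the chain, the other monomial is the one in (P3). For the node $0$, it is $e_ie_0$ or $f_0f_i$ with $i=1$ or $2$, where $e_ix_0$ is a lowest weight vector of $V_{F'}(\la_0)$. For $v\in M_{F'}$ we have
\[
e_ie_0v=a_0(e_ix_0\ot k_{\al_0+\al_i}^{-1}v),\qquad f_0f_iv=(x_0^*f_i\ot1)b_0v.
\]
The node $\infty$ is the mirror image. So the functors of \cite{KLO} agree with ours up to a rescaling of the Chevalley generators. We use our normalization to form limits.

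\subsection{The categories $\Osc$}
Let $F$ be given by $\bm\e$, $\un{\bm\e}$ or $\ov{\bm\e}$, and let $\mathring\U$ be the subalgebra of $\U(F)$ obtained by omitting $e_0,f_0$. Let $\Pi(G_\ell)$ be the set of partitions labelling the irreducible representations of $G_\ell$. For $\nu\in\Pi(G_\ell)$ carried by $F$, let $\mathcal V^\nu$ be the irreducible $\mathring\U$-module with $z_0=z_\infty^{-1}=(-q)^{\ell'}$ and the same highest weight as $V_F(\nu)$.

The category $\Osc$ of \cite{KLO} is $\bigoplus_{\ell\ge1}\Osc^{\,\ell}(F)$, where $\Osc^{\,\ell}(F)$ consists of the modules which restrict to direct sums of these $\mathcal V^\nu$ with finite multiplicities. It is contained in $\cC(F)$ and closed under tensor products \cite[Theorem 5.6, Proposition 5.9]{KLO}. Each $\mathcal V^\nu$ is a summand of a sum of tensor products of $\ell'$ one-row modules, so its constituents have at most $\ell'$ rows \cite[Lemma 5.1, Corollary 5.7]{KLO}.

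\begin{lem}\label{lem:osc}
Let $M\in\cC(F)$ satisfy $z_0=z_\infty^{-1}=(-q)^{\ell'}$. Then $M\in\Osc^{\,\ell}(F)$ if and only if
\begin{itemize}
\item[(O1)] $M=\ker b'_\infty\oplus{\rm im}\,a'_\infty$,
\item[(O2)] the constituents of $\ker b'_\infty$ lie in $\Pi(G_\ell)$ and have finite multiplicities.
\end{itemize}
\end{lem}
\pf By the mirror image of Lemma \ref{lem:extremal}(2), the $\U_A$-highest weight vectors in $\ker b'_\infty$ are exactly the $\mathring\U$-highest weight vectors in $M$. The module generated by such a vector is the sum of an irreducible $\U_A$-module $V_F(\nu)$ in its lowest degree and a part of higher degree, and the latter lies in ${\rm im}\,a'_\infty$. So each $\mathcal V^\nu$ satisfies (O1) with kernel $V_F(\nu)$. This proves necessity.

Conversely, (O1) and induction on the degree show that $M$ is generated by $\ker b'_\infty$. Hence it is a sum of highest weight $\mathring\U$-modules. By (O1), none of these has a highest weight vector outside its lowest degree, so each is irreducible. Now (O2) describes their highest weights and multiplicities.
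\qed\smallskip

Embed each $\bm\e$ into the next one, preserving order and parity, as in \cite[Section 5.1]{KLO}. Let $\I$ be the union, and let $\un\I$ and $\ov\I$ be its sets of even and odd letters. For each of these three alphabets, define $\Osc$ to be the direct sum over $\ell\ge1$ of the inverse limits of the categories $\Osc^{\,\ell}(F)$ as $m\to\infty$.

\begin{thm}\label{thm:osc}
In both types $\mathfrak c$ and $\mathfrak d$, the following hold.
\begin{enumerate}
\item Truncation gives equivalences of monoidal categories
\[
\Osc(\un\I)\xleftarrow{\ \sim\ }\Osc(\I)\xrightarrow{\ \sim\ }\Osc(\ov\I).
\]
\item If $m\ge\ell'+1$, then $\tr:\Osc^{\,\ell}(\bm\e)\to\Osc^{\,\ell}(\un{\bm\e})$ is already an equivalence.
\end{enumerate}
\end{thm}
\pf Conditions (O1) and (O2) are preserved by truncation. They are also reflected by it when the smaller alphabet carries all constituents of $M$. So by Lemma \ref{lem:osc}, the level $\ell'$ part of each limit is the subcategory defined by the same two conditions in infinite rank, and (1) follows from Theorem \ref{thm:main}(1).

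For (2), apply Theorem \ref{thm:main}(2) with $r=\ell'$. In type $\mathfrak c$ we have $p=1$ and $m$ even letters. In type $\mathfrak d$ we have $p=2$ and $m+1$ even letters.
\qed

\section{Remarks}\label{sec:remarks}

\subsection{Consequences}
Under \eqref{eq:triangle}, every irreducible object corresponds to an irreducible object, whether or not it comes from fusion. The equivalence also preserves extensions and composition factors of tensor products. So Grothendieck rings and short exact sequences of tensor products, such as $T$-systems, pass between the three limits, as anticipated in \cite[Section 8.1]{KLO}. If $M\in\cC(\I)$ has finite multiplicities $m_\nu$, then for every finite $F\subset\I$ the character of $M_F$ is $\sum_\nu m_\nu\,{\rm ch}\,V_F(\nu)$. The numbers $m_\nu$ can be computed in the limit of ordinary quantum affine algebras.

\subsection{Other levels}
Replacing $q$ by $\tilde q$ exchanges even and odd letters and transposes partitions, but leaves the algebras unchanged. Hence the categories of type $\mathfrak d$ for the parameter $\tilde q$ lie inside the categories $\cC(\I)$ with $\la_0=\la_\infty=(2)$, at the negative levels $-2\ell$.

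Thus $\cC(\un\I)$ contains the limits of both oscillator and finite-dimensional modules of type $C^{(1)}$, together with all their tensor products and extensions. The single equivalence \eqref{eq:triangle} takes the former to finite-dimensional modules and the latter to oscillator modules of type $D^{(1)}$. When $\Jl$ or $\Jr$ is empty, Theorem \ref{thm:main} is a $q$-analogue of the equivalences in \cite{CL,CLW,CKW}.

\subsection{Finite rank}
For finite $\I'$, truncation annihilates nonzero objects in general, so some restriction in Theorem \ref{thm:main} is necessary. We do not claim that the bound in Theorem \ref{thm:osc}(2) is optimal. Outside the stable range we have not proved that an arbitrary irreducible module truncates to an irreducible module or zero. For the modules obtained by fusion, this is proved in \cite{KLO}.

\end{document}
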